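\documentclass[12pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,tabularx}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{example}{Example}

\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{A Square-Root Law for Feedback\\in Deferred Acceptance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under deferred acceptance, a college's admission rule changes who applies to it. This feedback makes manipulation profitable and can reverse comparisons of admission rules. Existing bounds for arbitrary priorities rely on short lists, small capacities, and many vacant colleges. We prove a bound for every finite market. If a college has $q$ seats and $n$ potential applicants, and the student turnout rate is averaged over an interval of length $\eps$, feedback costs it at most $3\sqrt{qn/\eps}$ applicants in expectation. This rate is attained. If no student has a conditional chance above $\eta$ of being in the college's benchmark class, its expected gain from manipulating any stable mechanism is at most $3\sqrt{\eta/\eps}$ per seat, whatever the joint distribution of preferences and priorities. In the Kojima--Pathak model with $m$ colleges and such turnout, average gains vanish for lists of length $o(m)$, and feedback affects a vanishing share of seats for lists of length $o(m/\log m)$. Both conclusions fail for lists of linear length. As an application, the later-block advantage in multi-criteria admissions extends to markets with long lists, growing capacities, and no vacancies.
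\end{abstract}

\section{Introduction}

A college that designs its admission rule usually asks what class each candidate rule would select from a given pool of applicants. Much of the theory of reserves, diversity, and precedence orders answers this question. In a clearinghouse that runs student-proposing deferred acceptance (DA), however, the pool is not given. A rejected student applies elsewhere and displaces someone, and the resulting chain can bring the college a new applicant. The same feedback allows a college to profit from misreporting. Both the design of admission rules and the incentive case for DA therefore depend on knowing when a college can take its pool as given.

\citet{NY} meet this problem in their study of multi-criteria admissions. They prove that, for a fixed pool, each of the last two criteria in a precedence order prefers to be applied later. They show that feedback can overturn this \emph{later-block advantage}, and they recover it in the large-market model of \citet{KP}. That argument works because rejection chains are absorbed by vacant colleges. To guarantee vacancies, it assumes that capacities are bounded and that all students draw lists of bounded length from one distribution. It does not cover a market in which schools have hundreds of seats and nearly all of them fill.

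In this paper, we bound feedback without using vacancies. Preferences, priorities, capacities, and list lengths are unrestricted, and colleges may use any substitutable and size-monotone rule. In exchange, we let each student take part with some probability, the \emph{turnout rate}. Our bounds depend on a parameter $\eps$ that measures the spread of turnout. Table~\ref{tab:results} collects the results.

\begin{table}[t]
\centering
\caption{Summary of Feedback Bounds}
\label{tab:results}
\small
\begin{tabularx}{\textwidth}{@{}llX@{}}
\toprule
Setting & Quantity & Result\\
\midrule
Any market & Applicants lost & At most $3\sqrt{qn/\eps}$; rate attained\\
Any market, $\eta$-diffuse class & Gain per seat & At most $3\sqrt{\eta/\eps}$\\
\addlinespace
Logit lists, any priorities & Gain per seat & Vanishes if $k=o(m)$\\
 & Share of seats affected & Vanishes if $k=o(m/\log m)$\\
 & Either quantity & Need not vanish if $k\propto m$\\
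\addlinespace
Any lists, noisy scores & Share of seats affected & Vanishes if $q=o(N)$\\
\bottomrule
\end{tabularx}

\smallskip
\parbox{\textwidth}{\footnotesize There are $N$ students and $m$ colleges, and lists have length $k$. The limits hold $\eps$ fixed. The logit rows are averages over colleges. The last row concerns a college whose potential applicants are a positive fraction of all students.}
\end{table}

Our first result is a square-root law. A college with $q$ seats and $n$ potential applicants loses at most $3\sqrt{qn/\eps}$ of them to feedback in expectation. Thus a college with many applicants per seat has little control over its pool, in every market. The statement is false without averaging: at a particular turnout, one seat can control half of the students.

The reason is that a random change in the population dominates a targeted one. All that a college can do to the rest of the market is to withdraw $q$ students from it. We show that a rise in the turnout rate by $\delta$ offsets this withdrawal for all but $q/\delta$ students in expectation, however the $q$ students are chosen. Since a student who applies at one turnout also applies at every higher turnout, a small rise usually changes the pool very little. Balancing the two errors gives the square root.

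Our second result concerns the admitted class. Losing a few applicants matters if they are the very students the college wants. Whether a student is exposed to feedback, however, does not depend on where she ranks the college or on how the college evaluates her. If these two things are hard to predict from the rest of the market, the college is unlikely to want the exposed students. We measure predictability by a conditional probability $\eta$, which plays the role of a market share. The expected gain from the best manipulation, chosen with full information, is at most $3\sqrt{\eta/\eps}$ per seat. No independence across students is assumed.

We then apply these bounds to large markets. With logit lists and arbitrary priorities, the vacancy estimates used by \citet{KP} and \citet{NY} decay exponentially in list length and cannot reach beyond logarithmic lengths. Our bounds reach lengths that are almost linear in the number of colleges, and they allow student-specific tastes and growing capacities. With arbitrary student preferences, including complete lists, a heavily oversubscribed college with noisy scores and a small share of the seats also takes its pool as given. In both settings, comparisons of rules proved for a fixed pool carry over to DA with an explicit error.

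Two limitations should be noted. Our bounds average over turnout, so they do not imply the earlier theorems for bounded lists, which hold at full turnout. Also, the linear threshold on list length is sharp for manipulation gains, but for the composition of the class a logarithmic gap remains.

\section{Related Literature}

One strand of work compares admission rules. \citet{KS} introduce slot-specific priorities, \citet{DKPS} show that the order in which seats are filled is a policy instrument, and \citet{EY} characterize rules that express a taste for diversity. \citet{Kojima} shows that rejection chains can make affirmative action backfire. Our starting point is \citet{NY}, whose single-college theorem we use as stated. Our bounds are not specific to precedence orders and apply to all substitutable and size-monotone rules.

A second strand asks why colleges rarely gain from manipulation, as \citet{RP} observed in the medical match. The closest results are those of \citet{IM} and \citet{KP}, who allow arbitrary priorities and use short random lists to produce vacancies. Results for long lists restrict the colleges' side. \citet{AKL} and \citet{KMQ} take preferences on both sides to be uniformly random. \citet{Lee} assumes random utilities with common and private components, and \citet{GMM} obtain small incentives when colleges' rankings are close to a common one. In continuum markets with finitely many colleges, the stable matching is generically unique \citep{AL}, although colleges retain market power \citep{Azevedo}. \citet{KMRW} treat worst-case preferences, but they relax stability and study students' incentives.

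Two obstructions are known. In a balanced random market, a single strategic agent changes the whole outcome \citep{Kupfer}. A large market can also contain many small local ones \citep{GMM,RY}. Our two parameters correspond to these obstructions: averaging over turnout removes the first, and a small $\eta$ removes the second. Theorem~\ref{thm:main} shows that nothing else is needed for manipulation gains to vanish.

Several of our tools have antecedents. The run of DA in which one college rejects everyone goes back to \citet{KMP}, and the reduction of manipulations to dropping students is in \citet{KP}. Describing a strategy-proof mechanism by menus follows \citet{Hammond}. \citet{Swinkels} and \citet{FILRS} use uncertainty about supply or participation to limit a bidder's influence in auctions. Our comparison between strategic power and added competition is in the spirit of \citet{BK}, and one step of its proof is the double counting behind the sampling lemmas of \citet{KKT} and \citet{GW}. To our knowledge, the exchange inequality of Lemma~\ref{lem:exchange} and the feedback bounds derived from it are new.

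\section{Model}

There is a set $I$ of $N$ students and a set $C$ of $m$ colleges. Each student $i$ lists at most $k\le m$ acceptable colleges in a strict order $\succ_i$. Taking $k=m$ leaves lists unrestricted. Each college $d$ has a capacity $q_d\ge1$ and a choice rule that selects a subset $\Ch_d(X)$ of at most $q_d$ students from each $X\subset I$. All rules are \emph{admissible}: whenever $X\subset X'$,
\begin{align}
\Ch_d(X')\cap X&\subset \Ch_d(X),\tag{S}\label{eq:S}\\
|\Ch_d(X)|&\le|\Ch_d(X')|.\tag{M}\label{eq:M}
\end{align}
These conditions are substitutability and size monotonicity. A \emph{market} is a profile of lists and rules, together with any scores or payoffs that underlie the rules.

A matching $\nu$ assigns each participating student a listed college or leaves her unmatched. It is \emph{stable} if $\Ch_d(\nu(d))=\nu(d)$ for every $d$, and no pair $(i,d)$ has both $d\succ_i\nu(i)$ and $i\in\Ch_d(\nu(d)\cup\{i\})$. In DA, a student proposes to a listed college once every college she prefers has rejected her. A college rejects any proposer whom it does not choose from the set of all its proposers so far. The algorithm ends when no further step is possible.

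We use three facts about admissible rules \citep{HM,AS}. The outcome of DA is stable, and every student weakly prefers it to every other stable matching. No student can gain by misreporting to DA. Each college fills the same number of seats in all stable matchings.

Fix a focal college $c$ with capacity $q$ and rule $\Ch$. When the set of participants is $J\subset I$, let $\cA(J)$ be the set of students who propose to $c$. The admitted class is $\mu(J)=\Ch(\cA(J))$.

Statements about incentives assume that $c$ has a \emph{payoff} $u$. This is a function on sets of students with
\[
u(\emptyset)=0,\qquad u(S\cup\{i\})\le u(S)+1,
\]
such that $\Ch(X)$ maximizes $u$ among subsets of $X$ with at most $q$ members. A college that admits the students with the highest values in $[0,1]$, and adds up those values, is an example. The \emph{manipulation gain} $\Gamma(J)$ is the maximum of $u(\nu'(c))-u(\nu(c))$, where $\nu$ is stable under $\Ch$ and $\nu'$ is stable under some admissible report with capacity at most $q$. It bounds what a fully informed college can gain under any stable mechanism.

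Multi-criteria admissions provide our main application. Each criterion ranks the students and may declare some unacceptable. A precedence order $v$ assigns a criterion to each of the $q$ seats, and the rule $\Ch_v$ lets the seats take, in turn, their best remaining acceptable applicant. This rule is admissible (Lemma~\ref{lem:basic} in the appendix). Let $v_{AB}$ end with a block of $A$-seats followed by a block of $B$-seats, and let $v_{BA}$ reverse these two blocks. \citet[Theorem~2]{NY} prove that, for every $X$,
\begin{equation}\label{eq:NY}
\Ch_{v_{BA}}(X)\succeq_A\Ch_{v_{AB}}(X)
\quad\text{and}\quad
\Ch_{v_{AB}}(X)\succeq_B\Ch_{v_{BA}}(X),
\end{equation}
where $\succeq_A$ and $\succeq_B$ are any responsive extensions of the two rankings to sets. The later-block advantage \emph{holds under DA} if the classes admitted by DA under the two orders satisfy the same comparisons.

Finally, we describe turnout. Students have independent labels $U_i$, uniform on $[0,1]$, and $Y_p\coloneqq\{i:U_i\le p\}$. The set of participants is $Y\coloneqq Y_P$, where $P\in[0,1]$ is the turnout rate. Turnout has \emph{spread $\eps$} in either of two cases:
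\begin{enumerate}
\item[(U)] $P$ is uniform on a subinterval of $[0,1]$ of length $\eps>0$; or
\item[(F)] $P$ equals a fixed $p\in(0,1)$, and $\eps=p(1-p)/\sqrt N$.
\end{enumerate}
Turnout has spread $\eps$ throughout unless we say otherwise. Colleges may observe $Y$. Under (U), a small expected error simply means that the turnout rates with a large expected error form a small part of the interval.

The market may be deterministic or random, with $I$, $C$, $k$, and the capacities fixed. Its distribution is arbitrary. We assume only that the market, $P$, and the labels are independent.

\section{The Single-College Benchmark}

The \emph{closed market} is obtained by replacing $\Ch$ with the rule that rejects everyone. Let $\cX(J)$ be the set of students who propose to $c$ in the closed market. These \emph{potential applicants} are the students who prefer $c$ to what they would receive without it. The set $\cX(J)$ does not depend on $\Ch$. Define the \emph{benchmark class} and the \emph{feedback} by
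\[
\mu^*(J)\coloneqq\Ch(\cX(J)),\qquad F(J)\coloneqq|\mu^*(J)\setminus\mu(J)|.
\]
We write $F$ and $\Gamma$ for $F(Y)$ and $\Gamma(Y)$, and add a subscript when the focal college varies.

The following variant of an example of \citet{NY} shows feedback at work when every student is acceptable.

\begin{example}\label{exa:local}
College $c$ has one $A$-seat and one $B$-seat, and college $d$ has one seat. Students $i_1,i_2,i_3$ list $(c,d)$, and $i_4$ lists $(d,c)$. The rankings are
\[
\succ_A:\ i_4,i_1,i_2,i_3;\qquad
\succ_B:\ i_1,i_3,i_2,i_4;\qquad
\succ_d:\ i_2,i_4,i_1,i_3.
\]
All four students are potential applicants, and the benchmark class is $\{i_1,i_4\}$ under both orders. Under $(A,B)$, college $c$ rejects $i_2$, who displaces $i_4$ at $d$, and the final class is $\{i_1,i_4\}$. Under $(B,A)$, it rejects $i_3$, who displaces nobody, and the final class is $\{i_1,i_2\}$. Feedback under $(B,A)$ equals one, and criterion $A$ strictly prefers to go first.
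\end{example}

Feedback controls the composition of the class, the gain from manipulation, and the multiplicity of stable matchings.

\begin{prop}\label{prop:benchmark}
In every market and for every $J$:
\begin{enumerate}
\item $\cA(J)\subset\cX(J)$, $F(J)=|\mu^*(J)\setminus\cA(J)|$, and $|\mu(J)\setminus\mu^*(J)|\le F(J)$;
\item $\Gamma(J)\le u(\mu^*(J))-u(\mu(J))\le F(J)$;
\item at most $F(J)$ students in $\mu(J)$ have a stable partner other than $c$.
\end{enumerate}
\end{prop}

All proofs are in Appendix~\ref{sec:proofs}. Because $\cX(J)$ is the same for all rules, any comparison of rules that holds for every fixed pool also holds under DA, up to the feedback of the rules compared. For precedence orders, this gives the following.

\begin{cor}\label{cor:transfer}
Let $\mu_{AB},\mu_{BA}$ be the classes and $F_{AB},F_{BA}$ the feedback under the two orders. The later-block advantage fails under DA with probability at most $\E[F_{AB}+F_{BA}]$. Moreover, for every initial segment $H$ of $A$'s ranking of acceptable students,
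\[
|\mu_{BA}\cap H|\ge|\mu_{AB}\cap H|-F_{AB}-F_{BA},
\]
and symmetrically for $B$.
\end{cor}

\section{Feedback in Finite Markets}

\subsection{The Applicant Pool}

One might expect a college with few seats to have little effect on its pool. At a given turnout, this is false.

\begin{example}\label{exa:critical}
College $c$ has one seat and finds everyone acceptable. Colleges $d$ and $e$ have $K$ seats each. There are $K+1$ students of type~1, who list $(d,c,e)$, and $K$ students of type~2, who list $(e,d)$. College $d$ ranks type~2 above type~1, and $e$ ranks type~1 above type~2.

Under DA, one student overflows from $d$ and is admitted by $c$. Thus $|\cA(I)|=1$. In the closed market, someone must be unmatched. If she has type~1, then $e$ is filled with type-1 students, each of whom has applied to $c$. If she has type~2, then $d$ is filled with type-2 students, and every type-1 student has applied to $c$. Hence $|\cX(I)|\ge K$.
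\end{example}

The college's power in Example~\ref{exa:critical} is fragile. With one more student, someone is unmatched whatever $c$ does, and at least $K$ students apply. Our first theorem shows that large effects are fragile in every market.

\begin{thm}\label{thm:sqrt}
Let $n\coloneqq\E|\cX(I)|$. In every market,
\[
\E|\cX(Y)\setminus\cA(Y)|\le3\sqrt{qn/\eps}.
\]
\end{thm}

The expected loss is thus at most a fraction $3\sqrt{q/(\eps n)}$ of $n$. Under (U), this fraction depends on the market only through the number of potential applicants per seat.

The proof does not follow rejection chains. Define the \emph{menu} $M_i(J)$ as the set of colleges $d$ such that DA assigns $i$ to $d$ when the participants are $J\cup\{i\}$ and $i$ lists only $d$. A participant always receives the best listed college in her menu. The key step is an inequality between two populations.

\begin{lem}[Exchange inequality]\label{lem:exchange}
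Let $J,J'\subset I$, and let $\nu$ be stable when the participants are $J'$. Then
\[
\bigl|\{i\in J'\setminus J:\nu(i)\in C\setminus M_i(J)\}\bigr|\le|J\setminus J'|.
\]
\end{lem}

We apply the lemma to the closed market. Let $J$ be the original population. Form $J'$ by raising the turnout rate by $\delta$ and then removing the students admitted by $c$, so that $|J\setminus J'|\le q$. Call a member of $J'$ exceptional if her college is missing from her original menu. The lemma says that at most $q$ newcomers are exceptional. But a student's menu does not depend on her own participation, so the newcomers are an unbiased sample of the exceptional students. There are therefore at most about $q/\delta$ exceptional students in all, and only they can be lost to feedback at the higher turnout.

\subsection{The Admitted Class}

In Example~\ref{exa:local}, the college loses only one applicant, but she is $A$'s favorite. Many disjoint copies of that example form a large market in which the problem persists. We now measure how far a market is from this situation.

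Let $\ell_i$ be student $i$'s list with $c$ deleted, cut to at most $k-1$ entries. Let $\cG_i$ be the $\sigma$-field generated by $P$, the labels, the other students' lists, the other colleges' rules, the restriction of $\Ch$ to subsets of $I\setminus\{i\}$, and $\ell_i$. This information omits whether and where $i$ lists $c$, and how $c$ evaluates $i$. We cut $\ell_i$ so that its length does not reveal whether a list of exactly $k$ colleges contains $c$.

A \emph{selection} is any random subset $T$ of $\cX(Y)$, such as the benchmark class $\mu^*(Y)$. For $\eta\in(0,1]$, define
\[
\pi_i\coloneqq\Pr[i\in T\mid\cG_i],\qquad
\Pi_\eta(T)\coloneqq\E\bigl|\{i\in T:\pi_i>\eta\}\bigr|.
\]
Thus $\Pi_\eta(T)$ is the expected number of members of $T$ whose chance of being selected exceeded $\eta$. The selection is \emph{$\eta$-diffuse} if $\pi_i\le\eta$ for all $i$, in which case $\Pi_\eta(T)=0$. If the chances of joining a class of $q$ were spread evenly over $N$ students, $\eta$ would be the market share $q/N$.

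\begin{prop}\label{prop:key}
Let $P$ have any distribution. For $\delta>0$, put $Y'\coloneqq Y_{P+\delta}$ and $G\coloneqq\{P+\delta\le1\}$. For every selection $T$ and every $\eta\in(0,1]$,
\[
\E\bigl[\one_G\,|T\setminus\cA(Y')|\bigr]\le\Pi_\eta(T)+\frac{\eta q}{\delta}.
\]
\end{prop}

Proposition~\ref{prop:key} holds at every fixed turnout rate $p\le1-\delta$. Any class that a college can reach by manipulation is a selection. If that class is $\eta$-diffuse with $\eta$ much smaller than $\delta$, nearly all of its members apply to the truthful college once the turnout rate is higher by $\delta$. Averaging over turnout gives our main bound.

\begin{thm}\label{thm:main}
Let $T$ be a selection and let $\eta\in(0,1]$.
\begin{enumerate}
\item If $T\subset V$ for a set $V$ determined by the market alone, then
\[
\E|T\setminus\cA(Y)|\le\Pi_\eta(T)+3\sqrt{\eta q\,\E|V|/\eps}.
\]
\item If $|T|\le q$, then
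\[
\E[u(T)-u(\mu(Y))]\le\Pi_\eta(T)+3q\sqrt{\eta/\eps}.
\]
\end{enumerate}
In particular, in every market,
\begin{equation}\label{eq:main}
\E F\le\Pi_\eta(\mu^*(Y))+3\sqrt{\eta qn/\eps}
\quad\text{and}\quad
\E\Gamma\le\Pi_\eta(\mu^*(Y))+3q\sqrt{\eta/\eps}.
\end{equation}
\end{thm}

Along any sequence of markets, the gain per seat therefore vanishes if all but $o(q)$ members of the benchmark class, in expectation, had a chance $o(\eps)$ of belonging to it. The next result shows that Theorem~\ref{thm:sqrt} and both parts of Theorem~\ref{thm:main} are tight up to constants.

\begin{prop}\label{prop:tight}
Let $P$ be uniform on $[1-\eps,1]$ with $\eps\le1/2$. Let $L\ge4$ be an integer, and put $\eta=\eps/L^2$. For all large $q$, there is a random market with $k=3$ and a single ranking at each college in which
\[
\E|\cX(Y)\setminus\cA(Y)|\ge\frac{qL}{45\eps}\ge\frac1{16}\sqrt{qn/\eps}.
\]
In this market, there are a payoff $u$, a set $V$ determined by the market with $\E|V|\le q$, and an $\eta$-diffuse selection $T\subset V$ with $|T|\le q$, such that $\E|T\setminus\cA(Y)|$ and $\E[u(T)-u(\mu(Y))]$ are both at least $\frac q{45}\sqrt{\eta/\eps}$.
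\end{prop}

The construction uses $L$ copies of Example~\ref{exa:critical} that become balanced at evenly spaced turnout rates. At almost every rate, the college absorbs the surplus of one copy.

\section{Large Markets}

A class can be diffuse because students' tastes are random or because the college's evaluations are. We treat each source of randomness on its own and leave the other side of the market arbitrary.

\subsection{Arbitrary Priorities}

Fix arbitrary admissible rules. Student $i$ has positive weights $(a_{id})_{d\in C}$. Independently of other students, she draws $k$ colleges in sequence without replacement, with probabilities proportional to her weights. We call these \emph{logit lists}. Weights may vary with a student's location, ability, and priorities. Common weights give the lists studied by \citet{KP} and \citet{NY}.

Let $W_i$ be the sum of $i$'s weights after her $k-1$ largest are removed. For $\eta\in(0,1]$, college $d$ is \emph{$\eta$-small} if $ka_{id}\le\eta W_i$ for every $i$. For example, if $k\le m/2$ and each student's weights are within a constant factor of one another, then $ka_{id}/W_i=O(k/m)$ for all $i$ and $d$.

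\begin{thm}\label{thm:logit}
Suppose that lists are logit, and let $C'$ be a set of $\eta$-small colleges with total capacity $Q$.
\begin{enumerate}
\item For every $d\in C'$,
\[
\E\Gamma_d\le3q_d\sqrt{\eta/\eps}
\quad\text{and}\quad
\E F_d\le3\eta\sqrt{q_dN/\eps}.
\]
\item Total feedback satisfies
\[
\sum_{d\in C'}\E F_d\le2\sqrt{\eta Q\,\bigl(2Q+N\log(2ek)\bigr)/\eps}.
\]
\end{enumerate}
\end{thm}

Part~1 concerns a specified college and needs no thickness condition. Part~2 uses a further observation. As turnout grows, a student's menu shrinks independently of her own list. In expectation she therefore leaves a college in $C'$ only $O(\log 2k)$ times, although she may be rejected $k$ times.

\begin{cor}\label{cor:KP}
Consider a sequence of markets with logit lists and arbitrary common weights, in which $q_d\le\bar q$ for all $d$ and $N\le\bar qm$. The parameters $\bar q$, $k$, and $\eps$ may vary along the sequence.
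\begin{enumerate}
\item If $k=o(\eps m)$, then $\frac1m\sum_d\E\Gamma_d/q_d\to0$.
\item If $k\log(2k)=o(\eps m)$, then $\sum_d\E F_d=o(\bar qm)$. In particular, the expected number of students with several stable partners is $o(\bar qm)$.
\item Give each college two precedence orders that differ by reversing their final two blocks. The expected fraction of colleges at which the later-block advantage fails under DA tends to zero for every profile of orders if $\bar q^2k^2=o(\eps m)$. It tends to zero on average over the $2^m$ profiles if $\bar q^2k\log(2k)=o(\eps m)$.
\end{enumerate}
\end{cor}

In part~3, the other colleges keep their orders in the profile while the two orders of one college are compared. When $k$ and $\bar q$ are bounded, every condition reduces to $\eps m\to\infty$. A vanishing fraction of absent students is then enough. When $\eps$ is fixed, list length can be almost linear in $m$, but it cannot be linear.

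\begin{prop}\label{prop:linear}
For every $\alpha\in(0,1]$ there is a $\gamma>0$ with the following property. For all large even $m$, there is a market with logit lists, equal weights, $k=\lceil\alpha m\rceil$, capacities at most two, and $N=O(m/\alpha)$, such that at every turnout rate $p\ge1/2$ and for every profile of orders, the later-block advantage fails with probability at least $\gamma$ at each of $m/2$ colleges. If these colleges instead use a single ranking, each has $\E\Gamma\ge\gamma$ for a suitable additive payoff.
\end{prop}

With such long lists, priorities alone can divide the market into copies of Example~\ref{exa:local}.

\subsection{Arbitrary Preferences}

Now fix arbitrary lists and arbitrary admissible rules at the other colleges. College $c$ has $r$ criteria. Each finds every student acceptable and ranks students by a score in $[0,1]$. Scores are \emph{$\kappa$-noisy} if the score vectors are independent across students and each score has a density between $1/\kappa$ and $\kappa$. The distributions may differ across students, and one student's scores may be correlated in any way.

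\begin{thm}\label{thm:noisy}
Suppose that scores are $\kappa$-noisy. Fix $\alpha\in(0,1]$, and let $\beta\coloneqq\Pr[|\cX(Y)|<\alpha N]$. For every precedence order and every $\lambda\ge2$,
\[
\frac{\E F}{q}\le\beta+re^{-\lambda q/8}+\frac{3r\kappa^2\lambda}{\alpha}\sqrt{\frac{q}{\eps N}}.
\]
\end{thm}

If lists are complete and participants outnumber the other colleges' seats by $\alpha N$, then $|\cX(Y)|\ge\alpha N$ whatever the preferences. Hold $r$, $\kappa$, and $\alpha$ fixed, and let $\lambda$ grow slowly. If $\beta\to0$ and $q=o(\eps N)$, feedback affects a vanishing share of the college's seats. If $q\beta\to0$ and $q^3=o(\eps N)$, then $\E F\to0$, and the later-block advantage holds exactly with probability approaching one. Neither conclusion requires a single vacant seat.

\section{Conclusion}

A college influences the rest of a matching market only by withdrawing students from it, and a small random increase in turnout offsets any such withdrawal for almost everyone. This yields a square-root bound on feedback in every finite market. Large gains from manipulation require an exceptional turnout or a benchmark class whose members can be predicted from the rest of the market.

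For admissions design, our bounds say when a comparison of rules on a fixed pool can be trusted under DA. The later-block advantage is one such comparison, and it survives long lists, growing capacities, and excess demand. The results concern a change of rule at one college. They do not evaluate a reform adopted by all colleges at once, nor a change at a college with a large share of its local market.

\appendix

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

The first lemma collects standard facts.

\begin{lem}\label{lem:basic}
The following statements hold.
\begin{enumerate}
\item Every rule $\Ch_v$ is admissible.
\item The proposals and rejections made in DA do not depend on the order of the steps. All of them still occur if participants are added or if $c$ is closed.
\item DA on $J$ assigns each $i\in J$ the first college on her list that lies in $M_i(J)$, and leaves her unmatched if there is none. The menu does not depend on her list or on whether $i\in J$, and it shrinks as $J$ grows.
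\end{enumerate}
\end{lem}

\begin{proof}
For part~1, run $\Ch_v$ on $X$ and on $X\cup\{i\}$ in parallel. By induction over seats, the applicants remaining in the second run are those remaining in the first, together with at most one more. Adding an applicant thus enlarges the rejected set, by at most one student. This gives \eqref{eq:S} and \eqref{eq:M}.

For part~2, take a run in the original market and a completed run in the modified market, which may be the same market. Suppose that some step of the first run is missing from the second, and consider the earliest one. If it is a proposal, the rejections that permit it have occurred in the second run, so it is still possible there. If it is a rejection of $i$ by $d$, then all earlier proposers to $d$ have proposed to it in the second run. By \eqref{eq:S}, or because $d$ is closed, the rejection is still possible there. Both cases contradict the completion of the second run.

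For part~3, suppose that $i$ receives $d$. Then $d\in M_i(J)$, since otherwise a student who accepts only $d$ would gain by submitting $i$'s list. She cannot prefer another member $d'$ of $M_i(J)$ to her outcome, since she would then gain by listing only $d'$. The remaining claims follow from the definition and part~2.
\end{proof}

In particular, $\cA(J)$ and $\cX(J)$ increase with $J$. By \eqref{eq:M}, so does the number of students admitted by each college.

For the rest of the appendix, $Y'=Y_{P+\delta}$ and $G=\{P+\delta\le1\}$, where $\delta>0$. Note that $Y'=I$ outside $G$.

\begin{lem}\label{lem:smooth}
If turnout has spread $\eps$, then $\Pr[G^c]\le\delta/\eps$. Moreover, if $f$ is a nonnegative increasing function on subsets of $I$, determined by the market, then
\[
\E[f(Y')-f(Y)]\le\frac\delta\eps\,\E f(I).
\]
\end{lem}

\begin{proof}
Condition on the market. Both claims are trivial if $\delta\ge\eps$, so let $\delta<\eps$.

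Under (U), let the interval be $[a,a+\eps]$. The first claim is immediate. Put $\phi(p)=\E f(Y_p)\in[0,f(I)]$. Then
\[
\int_a^{a+\eps}[\phi(p+\delta)-\phi(p)]\,dp
=\int_{a+\eps}^{a+\eps+\delta}\phi(p)\,dp-\int_a^{a+\delta}\phi(p)\,dp\le\delta f(I).
\]

Under (F), we have $\delta<\eps\le1-p$, so $G$ always holds. The relative entropy of a Bernoulli$(p+\delta)$ law with respect to a Bernoulli$(p)$ law is at most $\delta^2/(p(1-p))$. By Pinsker's inequality, the total variation distance between the laws of $Y'$ and $Y$ is at most $\delta\sqrt{N/(2p(1-p))}\le\delta/\eps$. The claim follows because $0\le f\le f(I)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:benchmark}}

\begin{proof}
We suppress $J$. Lemma~\ref{lem:basic} gives $\cA\subset\cX$. By \eqref{eq:S}, $\mu^*\cap\cA\subset\mu$, so $\mu^*\setminus\mu=\mu^*\setminus\cA$. By \eqref{eq:M}, $|\mu|\le|\mu^*|$, so $|\mu\setminus\mu^*|\le F$. This proves part~1.

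Let $\nu'$ be stable under any admissible report, and put $S=\nu'(c)$. Then $\nu'$ is also stable when $c$ uses the admissible rule $X\mapsto X\cap S$. Since $c$ fills the same number of seats in all stable matchings, DA under this rule assigns it all of $S$. Part~1, applied to this rule, gives
\begin{equation}\label{eq:attainable}
\nu'(c)\subset\cX.
\end{equation}
Hence $u(\nu'(c))\le u(\mu^*)$.

Now let $\nu$ be stable under $\Ch$. Each $i\in\mu\setminus\nu(c)$ prefers $c$ to $\nu(i)$, so stability requires
\begin{equation}\label{eq:noblock}
i\notin\Ch(\nu(c)\cup\{i\}).
\end{equation}
By \eqref{eq:S}, $\Ch(\nu(c)\cup\mu)\subset\nu(c)$, and \eqref{eq:M} turns this inclusion into an equality. Thus $u(\nu(c))\ge u(\mu)$, and $\Gamma\le u(\mu^*)-u(\mu)$. Also, $u(\mu^*)\le u(\mu^*\cap\cA)+F\le u(\mu)+F$. This proves part~2.

Finally, $\nu(c)\cup\mu\subset\cX$ by \eqref{eq:attainable}. Hence \eqref{eq:noblock} and \eqref{eq:S} imply that no $i\in\mu\setminus\nu(c)$ belongs to $\mu^*$. Every member of $\mu$ with another stable partner therefore lies in $\mu\setminus\mu^*$, which proves part~3.
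\end{proof}

\subsection{Proof of Corollary~\ref{cor:transfer}}

\begin{proof}
The two benchmark classes satisfy \eqref{eq:NY} with $X=\cX(Y)$. If $F_{AB}+F_{BA}=0$, they equal the admitted classes, and Markov's inequality gives the first claim.

The function $S\mapsto|S\cap H|$ is a limit of additive utilities that are responsive to $A$'s ranking. Thus \eqref{eq:NY} gives $|\mu^*_{BA}\cap H|\ge|\mu^*_{AB}\cap H|$. The second claim follows from $|\mu^*_{BA}\setminus\mu_{BA}|=F_{BA}$ and $|\mu_{AB}\setminus\mu^*_{AB}|\le F_{AB}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:exchange}}

\begin{proof}
Let $D$ be the set on the left-hand side. Replace the list of each $i\in D$ with the single entry $\nu(i)$. No list in $J$ changes, because $D\cap J=\emptyset$. With these lists, we compare DA on the two populations
\[
J_0\coloneqq(J\cap J')\cup D\qquad\text{and}\qquad J_1\coloneqq J\cup D.
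\]

The matching $\nu$ is still stable on $J'$. By student-optimality, DA on $J'$ matches every member of $D$. Since $J_0\subset J'$, Lemma~\ref{lem:basic} implies that DA on $J_0$ does so as well.

Each $i\in D$ is unmatched by DA on $J\cup\{i\}$, because $\nu(i)\notin M_i(J)$. By Lemma~\ref{lem:basic}, she is also unmatched by DA on $J_1$.

Passing from $J_0$ to $J_1$ adds $|J\setminus J'|$ students. Every previously unmatched student stays unmatched, and every member of $D$ becomes unmatched. The number of matched students therefore rises by at most $|J\setminus J'|-|D|$. This number cannot fall, so $|D|\le|J\setminus J'|$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

\begin{proof}
Write $M_i$ for menus in the actual market and $M_i^0$ for menus in the closed market. Let $b_i$ be the first entry of $\ell_i$ that lies in $M_i(Y')$, if there is one. Define
\[
Z\coloneqq\{i\in Y: b_i\text{ exists and }b_i\notin M_i^0(Y)\}.
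\]
Whether a college $d\ne c$ lies in either menu is decided by a run in which $i$ lists only $d$. That run uses neither $i$'s true list nor the value of $\Ch$ on a set containing $i$. Hence the event $\{i\in Z\}$ belongs to $\cG_i$.

\medskip\noindent\emph{Step 1: $\cX(Y)\setminus\cA(Y')\subset Z$.}
Let $i\in\cX(Y)\setminus\cA(Y')$. She lists $c$ but does not propose to it in the actual market on $Y'$. She is therefore assigned there to some $d\succ_ic$. The colleges she ranks above $c$ form an initial segment of $\ell_i$, so $d=b_i$ by Lemma~\ref{lem:basic}. In the closed market on $Y$, she is rejected by every college that she ranks above $c$. By the same lemma, $d\notin M_i^0(Y)$.

\medskip\noindent\emph{Step 2: $\E[\one_G|Z|]\le q/\delta$.}
Condition on the market, on $P=p\le1-\delta$, and on $Y'$. The set $Y$ now contains each member of $Y'$ independently with probability $\theta\coloneqq p/(p+\delta)$.

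Let $S=\mu(Y')$ and $J'=Y'\setminus S$. Let $\nu$ be the restriction to $J'$ of the DA outcome in the actual market on $Y'$. These objects are fixed by the conditioning, and $\nu$ is stable in the closed market on $J'$. Put
\[
D\coloneqq\{i\in J':\nu(i)\in C\setminus M_i^0(Y)\}.
\]
A student $i\in J'$ is not assigned to $c$, so $\nu(i)=b_i$ whenever $b_i$ exists. Therefore
\[
Z\subset(S\cap Y)\cup(D\cap Y).
\]
Lemma~\ref{lem:exchange}, applied to the closed market with $J=Y$, gives
\[
|D\setminus Y|\le|Y\setminus J'|=|S\cap Y|.
\]
The event $\{i\in D\}$ depends on $Y$ only through $Y\setminus\{i\}$, so it is independent of $\{i\in Y\}$. Summing over $i$ gives $\E|D\cap Y|=\frac{\theta}{1-\theta}\E|D\setminus Y|$. Since $\E|S\cap Y|\le\theta q$, we obtain
\[
\E|Z|\le\theta q\Bigl(1+\frac{\theta}{1-\theta}\Bigr)=\frac{\theta q}{1-\theta}=\frac{pq}{\delta}\le\frac q\delta.
\]

\medskip\noindent\emph{Step 3: Conclusion.}
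The events $G$ and $\{i\in Z\}$ belong to $\cG_i$. By Step~1,
\begin{align*}
\E\bigl[\one_G|T\setminus\cA(Y')|\bigr]
&\le\sum_i\E\bigl[\one_G\one_{\{i\in Z\}}\one_{\{i\in T\}}\bigr]
=\sum_i\E\bigl[\one_G\one_{\{i\in Z\}}\pi_i\bigr]\\
&\le\eta\,\E[\one_G|Z|]+\sum_i\E\bigl[\pi_i\one_{\{\pi_i>\eta\}}\bigr].
\end{align*}
The first term is at most $\eta q/\delta$ by Step~2, and the second equals $\Pi_\eta(T)$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:sqrt} and~\ref{thm:main}}

\begin{proof}
For part~1 of Theorem~\ref{thm:main}, let $f(J)=|V\cap\cA(J)|$. This function is increasing and at most $|V|$. Since $T\subset V$,
\[
|T\setminus\cA(Y)|\le\one_G|T\setminus\cA(Y')|+[f(Y')-f(Y)]+\one_{G^c}|V|.
\]
The set $V$ is independent of $G$. Proposition~\ref{prop:key} and Lemma~\ref{lem:smooth} therefore give
\[
\E|T\setminus\cA(Y)|\le\Pi_\eta(T)+\frac{\eta q}{\delta}+\frac{2\delta\,\E|V|}{\eps}.
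\]
The infimum of the last two terms over $\delta>0$ is $\sqrt{8\eta q\,\E|V|/\eps}$, and $\sqrt8<3$.

For part~2, let $f(J)=u(\mu(J))$. This is the maximum of $u$ over subsets of $\cA(J)$ with at most $q$ members, so $f$ is increasing and takes values in $[0,q]$. We have
\[
u(T)\le u(T\cap\cA(Y'))+|T\setminus\cA(Y')|\le f(Y')+|T\setminus\cA(Y')|.
\]
Because also $u(T)\le q$,
\[
u(T)-f(Y)\le\one_G|T\setminus\cA(Y')|+[f(Y')-f(Y)]+q\one_{G^c}.
\]
The expectation is at most $\Pi_\eta(T)+\eta q/\delta+2q\delta/\eps$. Take $\delta=\sqrt{\eta\eps/2}$.

The bounds \eqref{eq:main} follow from Proposition~\ref{prop:benchmark} with $T=\mu^*(Y)$ and $V=\cX(I)$. Theorem~\ref{thm:sqrt} is part~1 with $T=\cX(Y)$, $V=\cX(I)$, and $\eta=1$, for which $\Pi_\eta(T)=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:tight}}

\begin{proof}
Put $R=\lfloor qL/(8\eps)\rfloor$ and $p_g=1-\eps+g\eps/L$. For each $g=0,\dots,L-1$, create a district with two colleges $d_g,e_g$, each of capacity $K_g=\lfloor p_gR\rfloor$. The district has $R$ type-1 students, who list $(d_g,c,e_g)$, and $R$ type-2 students, who list $(e_g,d_g)$. Its colleges rank the types as in Example~\ref{exa:critical}.

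Each type-1 student is a \emph{star} independently with probability $\eta$. College $c$ finds everyone acceptable. It ranks stars first and the others by decreasing district index, breaking ties in a fixed order. Its payoff is the number of stars admitted. Let $V$ be the set of stars. Then $\E|V|=\eta LR\le q/8$ and $n\le LR\le qL^2/(8\eps)$. The latter bound gives $qL/(45\eps)\ge\frac1{16}\sqrt{qn/\eps}$. Let $T=V\cap\cX(Y)$ if $|V|\le q$, and $T=\emptyset$ otherwise. Being a star is independent of $\cG_i$, so $T$ is $\eta$-diffuse.

Fix a turnout rate $p\in(p_g,p_{g+1})$, and let $q\to\infty$. With probability $1-o(1)$, there are at most $q/2$ stars, and each type in each district has $(p+o(1))R$ participants. We work on this event. In districts with index above $g$, everyone receives her first choice. In district $g$, the numbers $n_1,n_2$ of participants of the two types both exceed $K_g$, and the surplus $s\coloneqq n_1+n_2-2K_g$ satisfies
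\[
0<s\le(2\eps/L+o(1))R\le(1/4+o(1))\min\{q,R\}.
\]
By the argument in Example~\ref{exa:critical}, at least $K_g$ students of district $g$ belong to $\cX(Y)$.

We claim that, in the actual market, $c$ never rejects a student of district $g$. Until it does, only type-2 students propose to $e_g$. At most $n_2-K_g$ of them move on, so $d_g$ receives at most $K_g+s$ proposals. Hence $c$ has at most $s\le q/2$ applicants from district $g$. The only other applicants who can rank above any of them are stars. All of them are thus among its top $q$ applicants, which proves the claim.

It follows that $d_g$ rejects only students among the $s$ type-1 participants whom it ranks lowest. Let $H$ consist of the members of $\cX(Y)$ in district $g$ other than these $s$ students. Then $H\subset\cX(Y)\setminus\cA(Y)$, and $|H|\ge K_g-s\ge R/5$ for large $q$. The definition of $H$ does not involve the stars. Hence, with probability $1-o(1)$,
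\[
u(T)-u(\mu(Y))=|T\setminus\cA(Y)|\ge|V\cap H|\ge(1-o(1))\,\eta R/5.
\]
On the remaining event, $u(T)-u(\mu(Y))\ge-q$. Now integrate over $p$ using bounded convergence. The result follows because $R/5\sim qL/(40\eps)$ and $\eta R/5\sim\frac q{40}\sqrt{\eta/\eps}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:logit}}

\begin{proof}
Generate $i$'s list from independent exponential clocks with rates $a_{id}$. She lists the first $k$ colleges whose clocks ring, in that order. Fix $c\in C'$. Then $\ell_i=(d_1,\dots,d_{k-1})$ records the first $k-1$ rings among the other colleges. Let $R_j$ be the total weight of $C\setminus\{c,d_1,\dots,d_j\}$, so that $R_j+a_{ic}\ge W_i$ for $j\le k-1$. Given $\ell_i$, the waiting times for the first $k$ rings among the other colleges are independent and exponential with rates $R_0,\dots,R_{k-1}$. Therefore
\begin{equation}\label{eq:listing}
\Pr[i\text{ lists }c\mid\ell_i]
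=1-\prod_{j=0}^{k-1}\frac{R_j}{R_j+a_{ic}}
\le\frac{ka_{ic}}{W_i}\le\eta.
\end{equation}
Lists are independent and rules are fixed, so the same bound holds given $\cG_i$. Every selection for $c$ is thus $\eta$-diffuse, and $n\le\eta N$. Part~1 now follows from \eqref{eq:main}. We prove part~2 in three steps.

\medskip\noindent\emph{Step 1: Feedback and turnover.}
We claim that
\begin{equation}\label{eq:turnover}
F_c\le|\mu_c^*(Y)\setminus\cA_c(Y')|+|\mu_c(Y')\setminus\mu_c(Y)|.
\end{equation}
Write $\cA=\cA_c(Y)$, $\cA'=\cA_c(Y')$, and $H=\cX_c(Y)\cap\cA'$, so that $\cA\subset H\subset\cA'$. By \eqref{eq:S}, $\mu^*_c(Y)\cap\cA'\subset\Ch_c(H)$. Thus
\[
F_c=|\mu^*_c(Y)\setminus\cA|\le|\mu^*_c(Y)\setminus\cA'|+|\Ch_c(H)\setminus\cA|.
\]
Moreover, $|\Ch_c(H)|\le|\Ch_c(\cA')|$ by \eqref{eq:M}, and $\Ch_c(\cA')\cap\cA\subset\Ch_c(H)\cap\cA$ by \eqref{eq:S}. Hence
\[
|\Ch_c(H)\setminus\cA|\le|\Ch_c(\cA')\setminus\cA|\le|\mu_c(Y')\setminus\mu_c(Y)|,
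\]
which proves \eqref{eq:turnover}.

\medskip\noindent\emph{Step 2: Counting departures.}
Fix a student $i$, and write $a(D)=\sum_{d\in D}a_{id}$ for $D\subset C$. Put
\[
g(x)=\min\Bigl\{\frac1x,\frac{k}{W_i}\Bigr\},\qquad \Phi(x)=\int_0^xg(y)\,dy,
\]
with $g(0)=k/W_i$. Every college in $C'$ has weight at most $W_i/k$. At most $k-1$ of these weights are omitted from $W_i$, so $a(C')\le2W_i$. It follows that $\Phi(a(C'))\le\log(2ek)$.

Condition on $P$, the labels, and the other students' lists. This fixes the sets $D=M_i(Y)\cap C'$ and $D'=M_i(Y')\cap C'\subset D$. For $i$ to lie in $\mu_d(Y)\setminus\mu_d(Y')$ with $d\in C'$, three things are necessary: $d\in D\setminus D'$, the clock of $d$ rings first within $D$, and $i$ lists $d$. The last two events have probabilities $a_{id}/a(D)$ and, by \eqref{eq:listing}, at most $ka_{id}/W_i$. Since $g$ is nonincreasing, the probability that $i$ leaves a college in $C'$ is at most
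\[
\bigl(a(D)-a(D')\bigr)\,g(a(D))\le\Phi(a(D))-\Phi(a(D')).
\]
Apply Lemma~\ref{lem:smooth} to the nonnegative increasing function
\[
f(J)=\Phi(a(C'))-\Phi\bigl(a(M_i(J)\cap C')\bigr),
\]
and sum over students. We obtain
\[
\sum_{d\in C'}\E|\mu_d(Y)\setminus\mu_d(Y')|\le\frac\delta\eps\,N\log(2ek).
\]

\medskip\noindent\emph{Step 3: Conclusion.}
Arrivals at a college equal departures plus the growth of its class. Total enrollment in $C'$ is increasing in the set of participants and is at most $Q$. Lemma~\ref{lem:smooth} and Step~2 give
\[
\sum_{d\in C'}\E|\mu_d(Y')\setminus\mu_d(Y)|\le\frac\delta\eps\bigl(Q+N\log(2ek)\bigr).
\]
On $G$, use \eqref{eq:turnover} and Proposition~\ref{prop:key}. Outside $G$, use $F_d\le q_d$. Then
\[
\sum_{d\in C'}\E F_d\le\frac{\eta Q}{\delta}+\frac\delta\eps\bigl(2Q+N\log(2ek)\bigr).
\]
Minimizing over $\delta$ proves part~2.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:KP}}

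\begin{proof}
Order the common weights as $a_1\ge\dots\ge a_m$, so that $W_i=\sum_{j\ge k}a_j$. Fix $\gamma\in(0,1)$, and let $C'=\{j:j>\gamma m\}$. Each hypothesis implies $k=o(m)$, so eventually $k\le\gamma m/2$. For $j\in C'$, we then have $W_i\ge(j-k+1)a_j\ge\gamma ma_j/2$. All colleges in $C'$ are therefore $\eta$-small with $\eta=2k/(\gamma m)\le1$.

For colleges outside $C'$, use $\Gamma_d\le F_d\le q_d$. Theorem~\ref{thm:logit}, with $Q,N\le\bar qm$, gives
\[
\frac1m\sum_d\frac{\E\Gamma_d}{q_d}\le\gamma+3\sqrt{\frac{2k}{\gamma\eps m}},
\qquad
\frac1{\bar qm}\sum_d\E F_d\le\gamma+2\sqrt{\frac{2k(3+\log2k)}{\gamma\eps m}}.
\]
Take limits along the sequence and then let $\gamma\to0$. This proves parts~1 and~2. The statement on stable partners follows from Proposition~\ref{prop:benchmark}, since a student unmatched by DA is unmatched in every stable matching.

For part~3, first fix a profile of orders. Apply part~1 of Theorem~\ref{thm:logit} under each of the two orders of a college $d\in C'$. By Corollary~\ref{cor:transfer}, the expected fraction of failures is at most
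\[
\gamma+\frac{12\,\bar qk}{\gamma\sqrt{\eps m}}.
\]
Next, draw the profile uniformly. Given the other colleges' orders, $d$ uses each of its own with probability one half. Its failure probability is therefore at most $2\E F_d$, where the expectation includes the profile. Part~2 of Theorem~\ref{thm:logit} holds for each profile, so the expected fraction of failures is at most
\[
\gamma+4\bar q\sqrt{\frac{2k(3+\log2k)}{\gamma\eps m}}.
\]
In both cases, take limits as before.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:linear}}

\begin{proof}
Divide the colleges into $m/2$ pairs. Each pair has the capacities and criteria of Example~\ref{exa:local} and its own four \emph{local} students. Add a \emph{crowd} of $\lceil8m/\alpha\rceil$ students. Every ranking finds everyone acceptable. It places the pair's own local students first, in the order of Example~\ref{exa:local}, then the crowd, and then all other students.

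The number of participating crowd students who list a given college is binomial with mean at least $4m$. By the Chernoff and union bounds, with probability $1-o(1)$ this number exceeds the total capacity $3m/2$ for every college. Each college then rejects some crowd student, so it admits no local student of another pair.

A college's decisions about its own local students depend only on which of them apply. On the event above, all of their proposals outside the pair are eventually rejected. Their proposals and rejections within the pair therefore form a completed run of DA in the isolated market of that pair.

Consider the event that the four local students of a given pair all participate, list both of its colleges, and order these two colleges as in Example~\ref{exa:local}. Its probability is at least
\[
\left(\frac14\cdot\frac{k(k-1)}{m(m-1)}\right)^4\longrightarrow\Bigl(\frac{\alpha^2}{4}\Bigr)^4.
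\]
When both events occur, the later-block advantage fails at the two-seat college, whatever the other colleges' orders.

Suppose instead that this college uses criterion $A$ for both seats. Give $i_4,i_1,i_2$ the values $1,2/3,1/3$, and give everyone else the value zero. On the same events, truthful reporting yields $\{i_1,i_2\}$, while reporting the rule $(A,B)$ yields $\{i_1,i_4\}$. The gain is $2/3$. Both claims thus hold with $\gamma=\frac12(\alpha^2/4)^4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:noisy}}

\begin{proof}
Put $\tau=\kappa\lambda q/(\alpha N)$ and $\eta=r\kappa\tau$. The last term of the claimed bound equals $3\eta\sqrt{N/(\eps q)}$. It exceeds one if $q>N$, and also if $q\le N$ and $\eta>1$. Since $F\le q$, we may assume $\tau\le\eta\le1$.

Let $V$ be the set of students with at least one score above $1-\tau$. Scores are independent across students, so $\Pr[i\in V\mid\cG_i]\le\eta$. Thus $\E|V|\le\eta N$, and the selection $T=\mu^*(Y)\cap V$ is $\eta$-diffuse. Part~1 of Theorem~\ref{thm:main} gives
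\[
\E|T\setminus\cA(Y)|\le3\eta\sqrt{qN/\eps}.
\]

The set $\cX(Y)$ is independent of the scores. Condition on this set, and suppose that $|\cX(Y)|\ge\alpha N$. For each criterion, the number of its members with a score above $1-\tau$ is a sum of independent indicators with mean at least $\alpha N\tau/\kappa=\lambda q\ge2q$. By the Chernoff bound, this number is below $q$ with probability at most $e^{-\lambda q/8}$. If it is at least $q$ for every criterion, then every seat of the benchmark class goes to a member of $V$, and $T=\mu^*(Y)$. Hence
\[
\E F\le q\bigl(\beta+re^{-\lambda q/8}\bigr)+3\eta\sqrt{qN/\eps}.
\]
Dividing by $q$ completes the proof.
\end{proof}

\end{document}
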